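\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question*}{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Time derivative estimates for all $p>1$]{Time derivative estimates for singular and degenerate parabolic equations of $p$-Laplace type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that bounded weak solutions to parabolic equations of $p$-Laplace type are locally Lipschitz continuous in time for every $p\in(1,\infty)$. The coefficients are independent of time and merely measurable in space, and the estimate is scale invariant. The proof compares time difference quotients with different steps by an energy method. For the $p$-Laplacian with $p>2$, we further show that the time derivative is H\"older continuous whenever the elliptic $C^{p'}$-conjecture holds, in particular in the plane. As an application, planar solutions with $1<p<2$ have continuous second spatial derivatives.
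\end{abstract}
\maketitle

\section{Introduction}
The parabolic $p$-Laplace equation
\begin{equation}\label{eq-plaplace}
 u_t=\Delta_pu\coloneqq\dv(|Du|^{p-2}Du),\qquad p\in(1,\infty),
\end{equation}
is the basic model of a diffusion whose strength depends on the gradient. At the critical points of $u$ it is degenerate if $p>2$ and singular if $p<2$. The gradient of a bounded solution has long been known to be H\"older continuous, but much less is known about $u_t$. Lee--Lian--Yun--Zhang \cite{LLYZ25} proved that $u_t$ is locally bounded when $p>2$. Their Bernstein argument uses both the condition $p>2$ and the smoothness of the operator.

In this paper we remove both restrictions. We consider
\begin{equation}\label{eq-general}
 u_t=\dv A(x,Du),
\end{equation}
where $A(x,\xi)\in\mathbb R^n$ is measurable in $x$ and $A(x,0)=0$. We assume that there are constants $p\in(1,\infty)$, $0<\lambda\le\Lambda$ and $\mu\ge0$ such that, for almost every $x$ and all $\xi\ne\xi'$ in $\mathbb R^n$,
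\begin{enumerate}[label=(A\arabic*)]
 \item\label{A1} $(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\ge\lambda(\mu+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2$;
 \item\label{A2} $|A(x,\xi)-A(x,\xi')|\le\Lambda(\mu+|\xi|+|\xi'|)^{p-2}|\xi-\xi'|$.
\end{enumerate}
The $p$-Laplacian satisfies these conditions with $\mu=0$. We do not require $A$ to be homogeneous, to have a potential, or to be continuous in $x$.

\subsection{Main results}
Our first theorem covers the whole range of exponents.

\begin{theorem}\label{thm-main}
Let $p\in(1,\infty)$ and suppose that $A$ satisfies \textnormal{\ref{A1}} and \textnormal{\ref{A2}}. Let $u$ be a bounded weak solution to \eqref{eq-general} in $Q=B_r\times(-T,0]$, and set $K=\osc_Qu+\mu r$. Then $u$ is locally Lipschitz continuous in time, and
\begin{equation}\label{est-main}
 \|u_t\|_{L^\infty(B_{r/2}\times(-T/2,0])}\le C\left(\frac KT+\frac{K^{p-1}}{r^p}\right),
\end{equation}
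where $C>0$ depends only on $n$, $p$, $\lambda$ and $\Lambda$.
\end{theorem}

To our knowledge, the local boundedness of $u_t$ is new for \eqref{eq-plaplace} with $1<p<2$, and it is new for \eqref{eq-general} with any $p\neq2$. There is no condition such as $p>2n/(n+2)$. The estimate respects all the scalings of the equation. Up to the constant, it is attained in $B_1\times(-1,0]$ by the solution $|x|^{p'}+n(p')^{p-1}t$ to \eqref{eq-plaplace}, where $p'=p/(p-1)$. For $\mu=0$ and $r\to\infty$, it becomes the bound of B\'enilan--Crandall \cite{BC81} for the Cauchy problem, now without any homogeneity assumption.

Once $u_t$ is bounded, one is led to the following problem.

\begin{question*}
Is the time derivative of a bounded solution to \eqref{eq-plaplace} continuous?
\end{question*}

For $p>2$ we reduce this question to a property of $p$-harmonic functions.
\begin{enumerate}[label=(H)]
 \item\label{H} There exist $\sigma\in(\frac1{p-1},1)$ and $C_0>0$ such that $[Dv]_{C^{\sigma}(B_{1/2})}\le C_0\|v\|_{L^\infty(B_1)}$ for every bounded $p$-harmonic function $v$ in $B_1\subset\mathbb R^n$.
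\end{enumerate}
The $C^{p'}$-conjecture asserts that solutions to $\Delta_pv=f\in L^\infty$ are locally of class $C^{1,\frac1{p-1}}$. It follows from \ref{H} by \cite{ATU18}, and Ma--Wang--Zhu \cite[Theorem 2.2]{MWZ26b} showed that the two statements are equivalent for each $n\ge2$ and $p>2$. Property \ref{H} is trivial for $n=1$, and it holds for $n=2$ and all $p>2$ by Ara\'ujo--Teixeira--Urbano \cite[Proposition 2]{ATU17}. By the preprints \cite{LL26,MWZ26a,MWZ26b}, it holds in each dimension when $p$ is close to $2$ and when $p$ is large.

\begin{theorem}\label{thm-holder}
Let $p\in(2,\infty)$ and suppose that \textnormal{\ref{H}} holds, as it does for $n\le2$. Let $u$ be a bounded weak solution to \eqref{eq-plaplace} in $Q_1=B_1\times(-1,0]$. Then $u$ is continuously differentiable in $(x,t)$, and
\begin{equation*}
 |u_t(x,t)-u_t(y,s)|\le C\big(|x-y|+|t-s|^{1/2}\big)^\beta\quad\text{for all }(x,t),(y,s)\in Q_{1/2}.
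\end{equation*}
Here $\beta\in(0,1)$ depends only on $n$, $p$ and the constants in \textnormal{\ref{H}}, and $C>0$ depends in addition on $\|u\|_{L^\infty(Q_1)}$.
\end{theorem}

The traveling wave $c_p(x_1+t)_+^{(p-1)/(p-2)}$ shows that $\beta$ cannot exceed $1/(p-2)$. Theorem \ref{thm-holder} is only a partial answer to the question. We do not settle it for $1<p<2$, or for the pairs $(n,p)$ for which \ref{H} is open. Theorem \ref{thm-main} does not depend on \ref{H}.

\subsection{Strategy of the proof}
Formally, $u_t$ solves a linear equation whose coefficients have size $|Du|^{p-2}$. For $p<2$ these coefficients are unbounded. For the solution $|x_1|^{p'}+ct$ with $p\le3/2$, they are not even locally integrable. This obstructs any direct localization of the linear equation. We work instead with the difference quotients $\partial_t^hu$, for which a cut-off costs at most a factor $h^{p-2}$. The main task is to recover this loss.

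The key observation concerns the set where $\partial_t^hu$ exceeds the supremum of $\partial_t^{2h}u$. On this set $u_t$ oscillates within a time interval of length $2h$. An elliptic argument on time slices shows that such an oscillation is possible only on a thin set: functions supported there satisfy a Poincar\'e inequality with a constant of order almost $h$. This gain is larger than the loss $h^{p-2}$ precisely because $p>1$. A finite number of De Giorgi steps then bounds $\sup\partial_t^hu$ by $\sup\partial_t^{2h}u$, up to an error that is summable over dyadic values of $h$. The same argument applies for $p\geq2$.

For Theorem \ref{thm-holder}, we compare $u_t$ with its natural size in a sequence of intrinsic cylinders. If $u_t$ is much smaller, then $u$ is almost $p$-harmonic, and \ref{H} makes the natural size decay. Otherwise $|Du|^{2-p}$ is integrable on the relevant level sets of $u_t$, and the oscillation of $u_t$ decays.

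\subsection{Historical background}
The H\"older continuity of bounded solutions to \eqref{eq-general} is due to DiBenedetto for $p>2$ and to Chen--DiBenedetto for $p<2$; see \cite{DiB93}. H\"older gradient estimates for \eqref{eq-plaplace} go back to DiBenedetto--Friedman \cite{DF85}. Imbert--Jin--Silvestre \cite{IJS19} gave a non-variational proof for all $p>1$.

Integrability of $u_t$ was studied by Lindqvist \cite{Lin17} and Dong--Peng--Zhang--Zhou \cite{DPZZ20}, among others. Frehse--Schwarzacher \cite{FS15} showed that $u_t$ has half a time derivative in an $L^2$ sense, also for systems. Their use of time differences is the closest in spirit to ours. For problems with time-independent boundary conditions, Lipschitz continuity in time follows from homogeneity and comparison; see \cite{BC81} and Hao--Li--Zhao \cite{HLZ26a,HLZ26b}. That argument is global.

The closest interior results concern the equation $u_t=|Du|^{\gamma+2-p}\Delta_pu$. The time derivative is locally bounded for $\gamma>0$ by \cite{LLYZ25} and for $\gamma=0$ by Lee--Yun \cite{LY26}. The singular equation \eqref{eq-plaplace} has $\gamma=p-2<0$ and is covered by neither. The proof in \cite{LY26} also sums errors along nested cylinders, although it compares regularizations rather than difference quotients.

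We use several other known ideas. The shifted functions in Section \ref{sec-prelim} are those of Diening--Ettwein \cite{DE08}. In Section \ref{sec-holder} we use the auxiliary function of \cite{LLYZ25}, the logarithmic estimate of Moser \cite{Mos64}, and a compactness argument as in \cite{ATU17}. The integrability of $|Du|^{2-p}$ in the presence of a nonvanishing source was exploited for elliptic equations by Damascelli--Sciunzi \cite{DS06}.

\subsection{Applications}
By Theorem \ref{thm-main}, every time slice of a solution to \eqref{eq-plaplace} solves a $p$-Poisson equation with bounded right-hand side. Hence the reduction to the elliptic problem in \cite[Theorem 1.2]{LLYZ25} extends to the singular range. In the plane we obtain more than the reduction alone can give.

\begin{theorem}\label{thm-space}
Let $u$ be a bounded weak solution to \eqref{eq-plaplace} in $Q_1$ with $p\in(1,2)$.
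\begin{enumerate}[label=\textnormal{(\roman*)}]
 \item Suppose that $\bar\alpha\in(0,1]$ and $\bar C>0$ are such that $\|Dv\|_{C^{0,\bar\alpha}(B_{1/2})}\le\bar C$ whenever $|v|\le1$ and $|\Delta_pv|\le1$ in $B_1$. Then
 \begin{equation}\label{est-space}
  |Du(x,t)-Du(y,s)|\le C\big(|x-y|^{\bar\alpha}+|t-s|^{\frac{\bar\alpha}{1+\bar\alpha}}\big)\quad\text{for all }(x,t),(y,s)\in Q_{1/2}.
 \end{equation}
 \item If $n=2$, then $D^2u$ exists and is continuous in $Q_1$, and $|D^2u|\le C|Du|^{\nu}$ in $Q_{1/2}$ for some $\nu=\nu(p)>0$. Moreover, \eqref{est-space} holds with $\bar\alpha=1$.
\end{enumerate}
The constant $C$ depends only on $n$, $p$, $\|u\|_{L^\infty(Q_1)}$ and, in \textnormal{(i)}, on $\bar\alpha$ and $\bar C$.
\end{theorem}

\subsection{Overview}
Section \ref{sec-prelim} contains notation and the known results that we use. Theorems \ref{thm-main}, \ref{thm-holder} and \ref{thm-space} are proved in Sections \ref{sec-main}, \ref{sec-holder} and \ref{sec-app}, respectively.

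\section{Preliminaries}\label{sec-prelim}

\begin{notation}
We write $Q_r=B_r\times(-r^2,0]$ and $Q_r^\rho=B_r\times(-\rho^{2-p}r^2,0]$. Their translates are $Q_r(x_0,t_0)$ and $Q_r^\rho(x_0,t_0)$, and $\partial_p$ denotes the parabolic boundary. We set
\begin{equation*}
 q\coloneqq\max\{p,2\}\quad\text{and}\quad\partial_t^hu(x,t)\coloneqq\frac{u(x,t)-u(x,t-h)}h .
\end{equation*}
A constant is \emph{universal} if it depends only on $n$, $p$, $\lambda$ and $\Lambda$.
\end{notation}

\begin{definition}[Weak solutions]
Let $I=(t_1,t_2]$ and let $B$ be a ball. A function $u\in C(I;L^2_{\rm loc}(B))\cap L^p_{\rm loc}(I;W^{1,p}_{\rm loc}(B))$ is a \emph{weak solution} to \eqref{eq-general} in $B\times I$ if
\begin{equation*}
 \iint\big(-u\phi_t+A(x,Du)\cdot D\phi\big)\,dx\,dt=0\quad\text{for all }\phi\in C_c^\infty(B\times(t_1,t_2)).
\end{equation*}
Subsolutions and supersolutions are defined by the corresponding inequalities for $\phi\ge0$.
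\end{definition}

For \eqref{eq-plaplace}, continuous weak solutions and viscosity solutions coincide \cite{JLM01}. If $u$ solves \eqref{eq-general}, then $-u$ solves the equation with $-A(x,-\xi)$, which also satisfies \ref{A1} and \ref{A2}.

\subsection{Shifted functions}
For $a\ge0$ and $s>0$, let
\begin{equation*}
 \psi_a(s)\coloneqq(a+s)^{p-2}s\quad\text{and}\quad\varphi_a(s)\coloneqq(a+s)^{p-2}s^2,
\end{equation*}
with $\psi_a(0)=\varphi_a(0)=0$. If $a=\mu+|\xi'|$, then $\mu+|\xi|+|\xi'|$ and $a+|\xi-\xi'|$ agree up to a factor of $2$. Hence \ref{A1} and \ref{A2} give, with universal constants,
\begin{equation}\label{structure}
\begin{aligned}
 (A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')&\ge c\,\varphi_a(|\xi-\xi'|),\\
 |A(x,\xi)-A(x,\xi')|&\le C\psi_a(|\xi-\xi'|).
\end{aligned}
\end{equation}
The function $\psi_a$ is nondecreasing, and $\psi_a(\theta s)\le\theta^{q-1}\psi_a(s)$ for $\theta\ge1$. Therefore
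\begin{equation}\label{doubling}
 \varphi_a(\theta s)\le\theta\varphi_a(s)\ \text{ for }0\le\theta\le1,\qquad\varphi_a(\theta s)\le\theta^q\varphi_a(s)\ \text{ for }\theta\ge1.
\end{equation}
We will also use Young's inequality in the form
\begin{equation}\label{young}
 \theta^{q-1}\psi_a(b)s\le\varepsilon\theta^q\varphi_a(b)+\varepsilon^{1-q}\varphi_a(s)\quad\text{for }b,s\ge0,\ \theta\in[0,1],\ \varepsilon\in(0,1].
\end{equation}
This is clear if $\theta=0$ or $s\le\varepsilon\theta b$. Otherwise $\psi_a(b)\le\psi_a(s/(\varepsilon\theta))\le(\varepsilon\theta)^{1-q}\psi_a(s)$, and \eqref{young} follows again.

\subsection{Known results for general equations}
If $\mu\le1$, then $A(x,\xi)\cdot\xi\ge c|\xi|^p-C$ and $|A(x,\xi)|\le C(1+|\xi|^{p-1})$. Thus the classical theory applies; see \cite{LSU68} for $p=2$.

\begin{lemma}[H\"older and energy estimates, {\cite[Chapters II--IV]{DiB93}}]\label{lem-known}
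Let $\mu\le1$ and let $u$ be a weak solution to \eqref{eq-general} in $Q_1$ with $|u|\le2$. There are universal constants $\alpha\in(0,1)$ and $C>0$ such that $\|Du\|_{L^p(Q_{3/4})}\le C$ and
\begin{equation*}
 |u(x,t)-u(y,s)|\le C(|x-y|+|t-s|)^\alpha\quad\text{for all }(x,t),(y,s)\in Q_{7/8}.
\end{equation*}
\end{lemma}

We always use the continuous representative of a bounded solution. The next lemma is the usual consequence of monotonicity, obtained by testing with $(u_1-u_2)_+$ after Steklov averaging.

\begin{lemma}[Comparison principle]\label{lem-comparison}
Let $u_1,u_2\in C([t_1,t_2];L^2(B))\cap L^p(t_1,t_2;W^{1,p}(B))$ be a subsolution and a supersolution to \eqref{eq-general}, respectively. If $(u_1-u_2)_+\in L^p(t_1,t_2;W^{1,p}_0(B))$, then $\|(u_1-u_2)_+(\cdot,t)\|_{L^2(B)}$ is nonincreasing in $t$.
\end{lemma}

\subsection{Known results for \texorpdfstring{$p$}{p}-Laplace equations}
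The following facts are needed only in Sections \ref{sec-holder} and \ref{sec-app}. For $\varepsilon\in(0,1]$, the regularized equation
\begin{equation}\label{eq-reg}
 u_t=\dv\big((\varepsilon^2+|Du|^2)^{\frac{p-2}2}Du\big)
\end{equation}
satisfies \ref{A1} and \ref{A2} with $\mu=\varepsilon$ and with $\lambda$, $\Lambda$ depending only on $p$.

\begin{theorem}[Gradient estimates and approximation, \cite{IJS19}]\label{thm-ijs}
Let $p\in(1,\infty)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
 \item Let $u$ be a bounded weak solution to \eqref{eq-plaplace}, or a bounded smooth solution to \eqref{eq-reg}, in $Q_1$. Then $\|Du\|_{C^{\alpha_0}(Q_{3/4})}\le C$, where $\alpha_0=\alpha_0(n,p)>0$ and $C$ depends only on $n$, $p$ and an upper bound for $\|u\|_{L^\infty(Q_1)}$.
 \item If $u$ is a bounded weak solution to \eqref{eq-plaplace} in $Q_1$, then \eqref{eq-reg} has a solution $u^\varepsilon\in C^\infty(Q_{7/8})\cap C(\overline{Q_{7/8}})$ with $u^\varepsilon=u$ on $\partial_pQ_{7/8}$. It satisfies $|u^\varepsilon|\le\|u\|_{L^\infty(Q_1)}$, and $u^\varepsilon\to u$ uniformly as $\varepsilon\to0$.
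\end{enumerate}
\end{theorem}

\section{Boundedness of the time derivative}\label{sec-main}
Throughout this section, $c$ and $C$ denote universal positive constants. We first prove an a priori estimate for solutions whose time derivative is already known to be bounded, and then remove this assumption by approximation.

We begin with an elliptic lemma. It says that two uniformly close solutions have right-hand sides that are close in a weak sense.

\begin{lemma}[Weak closeness of the sources]\label{lem-elliptic}
Let $B$ be a ball and $M,\ell>0$. Suppose that $v_1,v_2\in W^{1,p}(B)$ satisfy
\begin{equation*}
 \dv A(x,Dv_i)=f_i,\quad|f_i|\le M\quad\text{and}\quad|v_1-v_2|\le\ell\quad\text{in }B.
\end{equation*}
Set $a=\mu+|Dv_2|$. Then, for every $\zeta\in W_0^{1,p}(B)$ with $0\le\zeta\le1$ and every $\varepsilon\in(0,1]$,
\begin{equation*}
 \left|\int_B(f_1-f_2)\zeta^q\right|\le C\varepsilon M\int_B\zeta^q+\frac{C\varepsilon^{1-q}}{\ell}\int_B\varphi_a(\ell|D\zeta|).
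\end{equation*}
\end{lemma}

\begin{proof}
Let $b=|Dv_1-Dv_2|$. We test the difference of the two equations with $(v_1-v_2)\zeta^q$. By \eqref{structure},
\begin{equation*}
 \int\zeta^q\varphi_a(b)\le CM\ell\int\zeta^q+C\int\zeta^{q-1}\psi_a(b)\,\ell|D\zeta|.
\end{equation*}
Applying \eqref{young} with a small universal parameter and absorbing, we obtain
\begin{equation}\label{caccioppoli}
 \int\zeta^q\varphi_a(b)\le CM\ell\int\zeta^q+C\int\varphi_a(\ell|D\zeta|).
\end{equation}
Next we test with $\ell\zeta^q$. Then \eqref{structure} and \eqref{young} give
\begin{equation*}
 \ell\left|\int(f_1-f_2)\zeta^q\right|\le C\int\zeta^{q-1}\psi_a(b)\,\ell|D\zeta|\le C\varepsilon\int\zeta^q\varphi_a(b)+C\varepsilon^{1-q}\int\varphi_a(\ell|D\zeta|).
\end{equation*}
It remains to insert \eqref{caccioppoli} and divide by $\ell$.
\end{proof}

The following lemma is the core of the paper.

\begin{lemma}[Halving the step]\label{lem-halving}
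There are universal constants $\delta,h_0\in(0,1)$ and $C_1>0$ with the following property. Let $\mu\le1$ and let $u$ be a weak solution to \eqref{eq-general} in $Q_1$ with $|u|\le2$. Suppose that $|u_t|\le M$ almost everywhere in $Q_R$, where $M\ge1$ and $R\in[1/8,3/4]$. If $0<h\le\min\{h_0,1/M\}$, then
\begin{equation*}
 \sup_{Q_{R-C_1h^\delta}}\partial_t^hu\le\sup_{Q_R}\partial_t^{2h}u+C_1Mh^\delta.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\kappa=p-1$ if $p\le2$ and $\kappa=2/p$ if $p>2$. With $\alpha$ from Lemma \ref{lem-known}, we fix
\begin{equation*}
 \delta=\frac\kappa{6q}\quad\text{and an integer }J\text{ such that}\quad\frac{J\kappa}4\ge\frac{3(n+1)}\alpha+1.
\end{equation*}
We will prove the lemma with $C_1=J+2$. Set
\begin{equation*}
 d=h^\delta,\quad\ell=2hM,\quad w=\partial_t^hu,\quad z=hw,\quad k=\sup_{Q_R}\partial_t^{2h}u,\quad a(x,t)=\mu+|Du(x,t)|.
\end{equation*}
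Note that $2h\le\ell\le2$. For $1\le j\le J+2$, define
\begin{equation*}
 R_j=R-jd,\quad k_j=k+jdM,\quad E_j=Q_{R_j}\cap\{w>k_j\}.
\end{equation*}
We take $h_0$ so small that $R_{J+2}\ge1/16$ and $2h\le d/16$. Then $(x,t)\in Q_{R_1}$ implies $(x,t-2h)\in Q_R$. Consequently $|w|\le M$ in $Q_{R_1}$ and $k\ge-M$. We measure the sets $E_j$ by
\begin{equation*}
 Y_j=\iint_{E_j}W,\quad\text{where}\quad W=\begin{cases}h^{-1}&\text{if }p\le2,\\h^{-1}+a^p&\text{if }p>2.\end{cases}
\end{equation*}
Fix $1\le j\le J$. Choose a smooth function $0\le\eta\le1$ that equals $1$ in $Q_{R_{j+1}}$, vanishes near $\partial_pQ_{R_j}$ and satisfies $|D\eta|+|\eta_t|\le C/d$. Let
\begin{equation*}
 \zeta=\eta^q\min\left\{1,\frac{(w-k_j)_+}{dM}\right\}.
\end{equation*}
Thus $\zeta=1$ on $E_{j+1}$ and $\zeta=0$ outside $E_j$.

\medskip
\noindent\emph{Step 1: a Poincar\'e inequality.} We claim that, for almost every $t\in(-R_j^2,0)$,
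\begin{equation}\label{poincare}
 \int_{B_R}\zeta^qW\,dx\le\frac{C}{d^{q}\ell^{2}}\,I(t),\quad\text{where}\quad I(t)=\int_{B_R}\varphi_a(\ell|D\zeta|)\,dx.
\end{equation}
In this step $\zeta$, $a$ and $W$ are evaluated at the fixed time $t$.

Since $u_t$ is bounded in $Q_R$, we have $\dv A(x,Du(\cdot,s))=u_t(\cdot,s)$ in $B_R$ for almost every $s\in(-R^2,0)$. For almost every $s\in(t-2h,t)$, we may therefore apply Lemma \ref{lem-elliptic} to $v_1=u(\cdot,s)$ and $v_2=u(\cdot,t)$. It gives
\begin{equation*}
 \left|\int\big(u_t(\cdot,s)-u_t(\cdot,t)\big)\zeta^q\right|\le C\varepsilon M\int\zeta^q+\frac{C\varepsilon^{1-q}}\ell I(t).
\end{equation*}
The right-hand side is independent of $s$. We average over $s\in(t-h,t)$ and over $s\in(t-2h,t)$, and subtract the results. As $\partial_t^hu-\partial_t^{2h}u\ge dM$ on $\{\zeta>0\}$, we find
\begin{equation*}
 dM\int\zeta^q\le\int\big(\partial_t^hu-\partial_t^{2h}u\big)\zeta^q\le C\varepsilon M\int\zeta^q+\frac{C\varepsilon^{1-q}}\ell I(t).
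\end{equation*}
Choosing $\varepsilon=cd$ and using $M\ell=\ell^2/(2h)$, we arrive at
\begin{equation}\label{poincare0}
 \frac1h\int\zeta^q\le\frac C{d^q\ell^2}\,I(t).
\end{equation}
This is \eqref{poincare} when $p\le2$.

If $p>2$, then $q=p$, and we also test the equation at time $t$ with $u\zeta^p$. Since $|u|\le2$, $\mu\le1$ and $1\le M\le1/h$, this yields
\begin{equation*}
 \int\zeta^pa^p\le CM\int\zeta^p+C\int\zeta^{p-1}a^{p-1}|D\zeta|\le\frac Ch\int\zeta^p+\frac12\int\zeta^pa^p+C\int a^{p-2}|D\zeta|^2.
\end{equation*}
The last integral is at most $\ell^{-2}I(t)$. Together with \eqref{poincare0}, this proves \eqref{poincare}.

\medskip
\noindent\emph{Step 2: an energy estimate.} Because $A$ does not depend on time,
\begin{equation*}
 z_t=\dv\big(A(x,Du(x,t))-A(x,Du(x,t-h))\big).
\end{equation*}
We test this equation with $(z-hk_j)_+\eta^q$ and drop the nonnegative term at $t=0$. Since $(z-hk_j)_+\le\ell$ in $Q_{R_j}$, \eqref{structure} gives
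\begin{equation*}
 \iint_{E_j}\eta^q\varphi_a(|Dz|)\le C\iint_{E_j}\big(\eta^{q-1}\psi_a(|Dz|)\,\ell|D\eta|+\ell^2|\eta_t|\big).
\end{equation*}
By \eqref{young} and \eqref{doubling}, it follows that
\begin{equation}\label{energy}
 \iint_{E_j}\eta^q\varphi_a(|Dz|)\le\frac C{d^q}\iint_{E_j}\big(\varphi_a(\ell)+\ell^2\big).
\end{equation}

\medskip
\noindent\emph{Step 3: decay of the level sets.} We have $D\zeta=0$ almost everywhere outside $E_j$, and $\ell|D\zeta|\le Cd^{-1}(\ell+\eta^q|Dz|)$ on $E_j$. Hence \eqref{doubling} shows that
\begin{equation*}
 \varphi_a(\ell|D\zeta|)\le Cd^{-q}\big(\varphi_a(\ell)+\eta^q\varphi_a(|Dz|)\big)\mathbf 1_{E_j}.
\end{equation*}
Integrating \eqref{poincare} in time and using \eqref{energy}, we obtain
\begin{equation*}
 Y_{j+1}\le Cd^{-3q}\iint_{E_j}\big(1+(a+\ell)^{p-2}\big).
\end{equation*}
If $p\le2$, the integrand is at most $2h^{p-2}=2h^{\kappa}W$, because $\ell\ge h$. If $p>2$, it is at most $CW^{1-2/p}\le Ch^\kappa W$, because $\ell\le2$ and $W\ge1/h$. Since $d^{-3q}=h^{-\kappa/2}$, in both cases we have
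\begin{equation*}
 Y_{j+1}\le Ch^{\kappa/2}Y_j\le h^{\kappa/4}Y_j,
\end{equation*}
provided that $h_0$ is small. Lemma \ref{lem-known} gives $Y_1\le C/h$. Therefore
\begin{equation}\label{small-measure}
 |E_{J+1}|\le hY_{J+1}\le Ch^{J\kappa/4}\le Ch^{\frac{3(n+1)}\alpha+1}.
\end{equation}

\medskip
\noindent\emph{Step 4: the pointwise bound.} Suppose that $w(x_0,t_0)>k_{J+2}$ for some $(x_0,t_0)\in Q_{R_{J+2}}$, and let $s=h^{3/\alpha}$. The cylinder $B_s(x_0)\times(t_0-s,t_0]$ lies in $Q_{R_{J+1}}$. By Lemma \ref{lem-known}, the oscillation of $w$ on it is at most $Ch^{-1}s^\alpha=Ch^2\le dM$. Thus this cylinder is contained in $E_{J+1}$, and so $|E_{J+1}|\ge ch^{3(n+1)/\alpha}$. For small $h_0$ this contradicts \eqref{small-measure}. Hence $w\le k_{J+2}$ in $Q_{R_{J+2}}$, as required.
\end{proof}

We now sum over dyadic steps. Let $C_2=C_1\sum_{i\ge1}2^{-i\delta}$, and decrease $h_0$ so that $C_2h_0^\delta\le1/8$.

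\begin{proposition}[Control by a difference quotient]\label{prop-control}
Let $u$, $M$, $R$ and $h$ be as in Lemma \ref{lem-halving}, with $R\in[1/4,3/4]$. Then
\begin{equation*}
 \esssup_{Q_{R-C_2h^\delta}}u_t\le\sup_{Q_R}\partial_t^hu+C_2Mh^\delta.
\end{equation*}
\end{proposition}

\begin{proof}
Let $h_i=2^{-i}h$ for $i\geq1$. Apply Lemma \ref{lem-halving} successively with the steps $h_1,h_2,\dots$, each time in the cylinder given by the previous application. All the radii are at least $R-C_2h^\delta\ge1/8$. We obtain
\begin{equation*}
 \partial_t^{h_i}u\le\sup_{Q_R}\partial_t^hu+C_2Mh^\delta\quad\text{in }Q_{R-C_2h^\delta}
\end{equation*}
for every $i$, and we let $i\to\infty$.
\end{proof}

\begin{lemma}[A priori time derivative estimate]\label{lem-apriori}
Let $\mu\le1$ and let $u$ be a weak solution to \eqref{eq-general} in $Q_1$ with $|u|\le2$. If $u_t\in L^\infty(Q_{3/4})$, then $\|u_t\|_{L^\infty(Q_{1/2})}\le M_0$ for a universal constant $M_0$.
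\end{lemma}

\begin{proof}
Let $M_0\ge1/h_0$. Suppose that $|u_t|\le M$ in $Q_R$ for some $M\ge M_0$ and $R\in[1/2,3/4]$. For $h=1/M$, Lemma \ref{lem-known} gives $|\partial_t^hu|\le CM^{1-\alpha}$ in $Q_R$. Applying Proposition \ref{prop-control} to $u$ and $-u$, we find
\begin{equation}\label{halve-M}
 |u_t|\le CM^{1-\alpha}+C_2M^{1-\delta}\le\frac M2\quad\text{in }Q_{R-C_2M^{-\delta}},
\end{equation}
provided that $M_0$ is large. We also require that $C_2\sum_{i\ge1}(2^iM_0)^{-\delta}\le1/4$. Choose $N$ such that $|u_t|\le2^NM_0$ in $Q_{3/4}$, and apply \eqref{halve-M} with $M=2^NM_0,\dots,2M_0$. The total loss of radius is at most $1/4$, so $|u_t|\le M_0$ in $Q_{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Step 1: approximation.} Suppose first that $\mu\le1$ and that $u$ is a weak solution in $Q_2$ with $|u|\le1$. We show that $|u_t|\le M_0$ in $Q_{1/2}$. To do so, we approximate $u$ by solutions to the same equation that are Lipschitz continuous in time.

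For $\varepsilon\in(0,1)$, let
\begin{equation*}
 g(x,t)=\frac1\varepsilon\int_{t-\varepsilon}^tu(x,s)\,ds\quad\text{and}\quad g_0=g(\cdot,-1).
\end{equation*}
Then $g\in W^{1,p}(-1,0;W^{1,p}(B_1))$, $|g|\le1$ and $|g_t|\le2/\varepsilon$. By the continuity of $u$, we have $e_\varepsilon\coloneqq\|g-u\|_{L^\infty(Q_1)}\to0$ as $\varepsilon\to0$.

For $\tau>0$, the theory of monotone operators \cite[Chapter 2]{Lio69} provides a solution $v_0$ to
\begin{equation*}
 v_0-\tau\dv A(x,Dv_0)=g_0\quad\text{in }B_1,\qquad v_0-g_0\in W^{1,p}_0(B_1)\cap L^2(B_1).
\end{equation*}
Testing with $(\pm v_0-1)_+$ shows that $|v_0|\le1$, and hence $|\dv A(x,Dv_0)|\le2/\tau$. Testing with $v_0-g_0$ and using Young's inequality, we get
\begin{equation*}
 \|v_0-g_0\|_{L^2(B_1)}^2=\tau\int_{B_1}A(x,Dv_0)\cdot(Dg_0-Dv_0)\le C\tau\int_{B_1}(1+|Dg_0|^p).
\end{equation*}
We fix $\tau$ so that $\|v_0-g_0\|_{L^2(B_1)}\le\varepsilon$. By the same theory, \eqref{eq-general} has a weak solution $v\in C([-1,0];L^2(B_1))$ in $Q_1$ with
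\begin{equation*}
 v-g\in L^p(-1,0;W_0^{1,p}(B_1))\quad\text{and}\quad v(\cdot,-1)=v_0.
\end{equation*}

We now use Lemma \ref{lem-comparison} repeatedly. Comparison with constants gives $|v|\le1$. Let $L=\max\{2/\varepsilon,2/\tau\}$. The functions $v_0+L(t+1)$ and $v_0-L(t+1)$ are a supersolution and a subsolution, and they enclose $v$ on $\partial_pQ_1$. Thus $|v(\cdot,-1+h)-v_0|\le Lh$. Comparing $v(x,t+h)$ with $v(x,t)\pm Lh$, we deduce that $|v_t|\le L$ in $Q_1$. Lemma \ref{lem-apriori} now gives $|v_t|\le M_0$ in $Q_{1/2}$. Finally, comparison of $v$ with $u\pm e_\varepsilon$ yields
\begin{equation*}
 \big\|(|v-u|-e_\varepsilon)_+(\cdot,t)\big\|_{L^2(B_1)}\le2\varepsilon\quad\text{for all }t\in[-1,0].
\end{equation*}
Hence $v\to u$ in $L^2(Q_1)$ as $\varepsilon\to0$, and $|u_t|\le M_0$ in $Q_{1/2}$.

\medskip
\noindent\emph{Step 2: scaling.} In the general case we may assume that $K>0$. Let
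\begin{equation*}
 s=\min\left\{\frac r4,\Big(\frac{TK^{p-2}}8\Big)^{1/p}\right\}\quad\text{and}\quad\theta=K^{2-p}s^p\le\frac T8.
\end{equation*}
For $(x_1,t_1)\in B_{r/2}\times(-T/2,0]$, the function
\begin{equation*}
 \tilde u(x,t)=\frac{u(x_1+sx,t_1+\theta t)-u(x_1,t_1)}K
\end{equation*}
satisfies $|\tilde u|\le1$ in $Q_2$. It solves \eqref{eq-general} there with the vector field $(s/K)^{p-1}A(x_1+sx,K\xi/s)$. This field satisfies \ref{A1} and \ref{A2} with the same $\lambda$ and $\Lambda$, and with $\mu s/K\le1$ in place of $\mu$. By Step 1,
\begin{equation*}
 |u_t|\le\frac{M_0K}{\theta}=\frac{M_0K^{p-1}}{s^p}\le C\left(\frac KT+\frac{K^{p-1}}{r^p}\right)\quad\text{in }B_{s/2}(x_1)\times(t_1-\theta/4,t_1].
\end{equation*}
Since $(x_1,t_1)$ is arbitrary, \eqref{est-main} follows.
\end{proof}

\section{H\"older continuity of the time derivative}\label{sec-holder}
In this section $p>2$, and we prove estimates for smooth solutions to \eqref{eq-reg} that are uniform in $\varepsilon$. For such a solution, write $m=(\varepsilon^2+|Du|^2)^{1/2}$ and
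\begin{equation*}
 \mathcal Lf=f_t-\partial_i(a^{ij}\partial_jf),\quad\text{where}\quad a^{ij}=m^{p-2}\Big(\delta_{ij}+(p-2)\frac{u_iu_j}{m^2}\Big).
\end{equation*}
The eigenvalues of $(a^{ij})$ lie between $m^{p-2}$ and $(p-1)m^{p-2}$. Moreover,
\begin{equation}\label{linearized}
 \mathcal Lu_t=\mathcal Lu_k=0,\qquad|u_t|\le Cm^{p-2}|D^2u|,\qquad|\partial_ia^{ij}|\le Cm^{p-3}|D^2u|.
\end{equation}

Let $\mathcal S$ be the class of smooth solutions to \eqref{eq-reg} in $Q_1$, for any $\varepsilon\in(0,1]$, such that
\begin{equation*}
 u(0,0)=0,\qquad m\le1\quad\text{and}\quad|u_t|\le1\quad\text{in }Q_1.
\end{equation*}
Such functions satisfy $|u|\le2$. If a smooth solution satisfies $m\le\rho$ and $|u_t|\le\omega\coloneqq\rho^{p-1}/r$ in $Q_r^\rho$, then
\begin{equation}\label{rescale}
 \frac{u(rx,\rho^{2-p}r^2t)-u(0,0)}{r\rho}\in\mathcal S,
\end{equation}
with $\varepsilon/\rho$ in place of $\varepsilon$. This rescaling divides $m$ by $\rho$ and $u_t$ by $\omega$.

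By Theorem \ref{thm-ijs}(i), the functions $m$ with $u\in\mathcal S$ are uniformly H\"older continuous in $Q_{3/4}$. So if $m(x_0,t_0)\ge b>0$ at a point of $Q_{1/2}$, then $m\ge b/2$ in $Q_s(x_0,t_0)$ for some $s=s(n,p,b)>0$. In that cylinder $\mathcal L$ is uniformly parabolic, and the De Giorgi--Nash--Moser estimates \cite{LSU68,Mos64} hold with constants depending only on $n$, $p$ and $b$.

\begin{lemma}[Growth lemma]\label{lem-growth}
For $\kappa,\gamma>0$, there exist $r\in(0,1/8)$ and $\vartheta\in(0,1)$, depending only on $n$, $p$, $\kappa$ and $\gamma$, such that the following holds. Let $u\in\mathcal S$, let $v=u_t$ or $v=-u_t$, and let $k<K$. Suppose that
\begin{equation*}
 v\le K\ \text{ in }Q_1,\qquad|u_t|\ge\kappa\ \text{ on }\{v>k\},\qquad|\{v\le k\}\cap Q_{1/2}|\ge\gamma.
\end{equation*}
Then $v\le K-\vartheta(K-k)$ in $Q_r$.
\end{lemma}

\begin{proof}
Fix $r\in(0,1/8)$ such that $16r^2|B_{1/2}|\le\gamma/2$. Constants in this proof may depend on $n$, $p$, $\kappa$ and $\gamma$, but not on the large parameter $L\ge1$ introduced next. Let
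\begin{equation*}
 y=\frac{K-v}{K-k}\ge0\quad\text{and}\quad f=\big(-\log(y+e^{-L})\big)_+.
\end{equation*}
Then $0\le f\le L$ and $f=0$ on $\{v\le k\}$. In particular, $|u_t|\ge\kappa$ on $\{f>0\}$. Since $\mathcal Ly=0$, we have $\mathcal Lf\le-a^{ij}f_if_j$ weakly in $Q_1$ and classically on $\{f>0\}$.

\medskip
\noindent\emph{Step 1: an integral estimate.} For $\eta\in C_c^\infty(B_1)$, testing with $\eta^2$ gives
\begin{equation}\label{log}
 \frac d{dt}\int f\eta^2+\frac12\int\eta^2m^{p-2}|Df|^2\le C\int|D\eta|^2.
\end{equation}
Let $G=B_{3/4}\times(-1/4,0]$. Taking $\eta=1$ in $B_{3/4}$, we get $\iint_Gm^{p-2}|Df|^2\le CL$. Testing $\mathcal Lu_k=0$ with $u_k\eta^2$ gives $\iint_Gm^{p-2}|D^2u|^2\le C$. On $\{f>0\}$, \eqref{linearized} implies that
\begin{equation*}
 m^{2-p}\le\kappa^{-2}m^{2-p}u_t^2\le Cm^{p-2}|D^2u|^2.
\end{equation*}
By the Cauchy--Schwarz inequality, we conclude that $\iint_G|Df|\le CL^{1/2}$.

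By the choice of $r$, the set of times $t\in(-1/4,-16r^2)$ with $|\{f(\cdot,t)=0\}\cap B_{1/2}|\ge\gamma$ has measure at least $\gamma/(4|B_{1/2}|)$. For one such time $t_1$, Poincar\'e's inequality therefore gives
\begin{equation*}
 \int_{B_{3/4}}f(\cdot,t_1)\le C\int_{B_{3/4}}|Df(\cdot,t_1)|\le CL^{1/2}.
\end{equation*}
We integrate \eqref{log} from $t_1$, now with $\eta\in C_c^\infty(B_{3/4})$ equal to $1$ in $B_{1/2}$, and obtain
\begin{equation}\label{L1}
 \iint_{Q_{4r}}f\le CL^{1/2}.
\end{equation}

\medskip
\noindent\emph{Step 2: a pointwise estimate.} Choose a smooth function $\chi\ge0$ with $\chi=0$ in $Q_r$ and $\chi=1$ on $\partial_pQ_{2r}$. We claim that, for large $L$,
\begin{equation*}
 \Phi\coloneqq\frac fL-\chi+\frac{m^{p/2}}8\le\frac12\quad\text{in }\overline{Q_{2r}}.
\end{equation*}
Suppose not, and let $(x_0,t_0)$ be a maximum point. Then $f(x_0,t_0)>3L/8$ and $(x_0,t_0)\notin\partial_pQ_{2r}$. Thus $\Phi$ is smooth near this point, and $\mathcal L\Phi(x_0,t_0)\ge0$.

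Since $p/2>1$, the Hessian of $\xi\mapsto(\varepsilon^2+|\xi|^2)^{p/4}$ at $\xi=Du$ is at least $cm^{p/2-2}$ times the identity. With $X=m^{p-2}|D^2u|$, it follows from \eqref{linearized} that
\begin{equation*}
 \mathcal L(m^{p/2})\le-cm^{-p/2}X^2\quad\text{and}\quad|\mathcal L\chi|\le C(1+m^{-1}X).
\end{equation*}
At $(x_0,t_0)$ we also have $X\ge c|u_t|\ge c\kappa$. Hence, at this point,
\begin{equation*}
 0\le\mathcal L\Phi\le C(1+m^{-1}X)-cm^{-p/2}X^2\le\big(Cm^{-1}-cm^{-p/2}\big)X^2.
\end{equation*}
As $p>2$, this forces $m(x_0,t_0)\ge b$ for some $b>0$ independent of $L$. So $\mathcal L$ is uniformly parabolic in a cylinder $Q_s(x_0,t_0)\subset Q_{4r}$ of fixed size. The local maximum principle for the subsolution $f/L\le1$ and \eqref{L1} give
\begin{equation*}
 \frac38<\frac{f(x_0,t_0)}L\le C\Big(\iint_{Q_{4r}}\frac fL\Big)^{1/2}\le CL^{-1/4}.
\end{equation*}
This is impossible for large $L$, which proves the claim.

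Consequently $f\le L/2$ in $Q_r$. Thus $y\ge\vartheta\coloneqq e^{-L/2}-e^{-L}$ in $Q_r$.
\end{proof}

\begin{lemma}[Decay of the oscillation]\label{lem-osc}
For $\kappa\in(0,1)$, there exist $r_*,\vartheta_*\in(0,1)$, depending only on $n$, $p$ and $\kappa$, such that every $u\in\mathcal S$ with $\sup_{Q_1}|u_t|\ge\kappa$ satisfies
\begin{equation*}
 \osc_{Q_{r_*}}u_t\le(1-\vartheta_*)\osc_{Q_1}u_t.
\end{equation*}
\end{lemma}

\begin{proof}
Let $S=\sup_{Q_1}u_t$ and $I=\inf_{Q_1}u_t$. We may assume that $S>I$ and, after replacing $u$ by $-u$ if necessary, that $S\ge|I|$. Then $S\ge\kappa$ and $S-I\le2S$.

Suppose first that $I\ge S/2$, so that $u_t\ge\kappa/2$ in $Q_1$. With $k=(S+I)/2$, one of the sets $\{u_t\le k\}$ and $\{-u_t\le-k\}$ occupies at least half of $Q_{1/2}$. The conclusion follows from Lemma \ref{lem-growth}, applied to $u_t$ or to $-u_t$.

Now let $I<S/2$, and let $\gamma=\gamma(n,p,\kappa)>0$ be a small constant chosen below. If $|\{u_t\le\frac9{10}S\}\cap Q_{1/2}|\ge\gamma$, then Lemma \ref{lem-growth} lowers the supremum by $\vartheta S/10\ge\vartheta(S-I)/20$, which suffices.

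In the remaining case we use Proposition \ref{prop-control}. Fix $h\le\min\{h_0,1/8\}$ such that $C_2h^\delta\le\kappa/10$. Since $\partial_t^hu$ is a time average of $u_t$, we have
\begin{equation*}
 \iint_{Q_{1/3}}\big(\tfrac9{10}S-\partial_t^hu\big)_+\le\iint_{Q_{1/2}}\big(\tfrac9{10}S-u_t\big)_+\le2\gamma.
\end{equation*}
The function $\partial_t^hu$ is Lipschitz continuous in $x$ and in $t$ with constant $2/h$. So if $\gamma$ is small in terms of $n$, $h$ and $\kappa$, then $\partial_t^hu\ge\frac8{10}S$ in $Q_{1/4}$. Proposition \ref{prop-control}, applied to $-u$ with $M=1$ and $R=1/4$, gives $u_t\ge\frac7{10}S$ in $Q_{1/8}$. Therefore $\osc_{Q_{1/8}}u_t\le\frac3{10}S\le\frac35(S-I)$.
\end{proof}

The next lemma is the only step in the proof of Theorem \ref{thm-holder} that uses \ref{H}. Fix an exponent $\alpha_1$ with
\begin{equation*}
 \frac1{p-1}<\alpha_1<\min\Big\{\sigma,\frac1{p-2}\Big\}.
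\end{equation*}

\begin{lemma}[Decay of the gradient]\label{lem-decay}
Suppose that \textnormal{\ref{H}} holds. There exist $\theta,\tau\in(0,1/4)$ such that if $u\in\mathcal S$, $m(0,0)\le\tau$ and $|u_t|\le\tau$ in $Q_1$, then
\begin{equation*}
 m\le\theta^{\alpha_1}\quad\text{in }B_\theta\times(-\theta,0].
\end{equation*}
\end{lemma}

\begin{proof}
If $v$ is $p$-harmonic in $B_{3/4}$ with $|Dv|\le1$ and $Dv(0)=0$, then \ref{H} gives $|Dv(x)|\le C|x|^\sigma$ in $B_{1/4}$. Fix $\theta$ such that $C\theta^\sigma\le\theta^{\alpha_1}/2$.

Suppose that the conclusion fails for functions $u^{(j)}\in\mathcal S$ with $\tau_j\to0$. Their parameters satisfy $\varepsilon_j\le m^{(j)}(0,0)\to0$. By Theorem \ref{thm-ijs}(i), along a subsequence $u^{(j)}\to v$ and $Du^{(j)}\to Dv$ uniformly in $Q_{3/4}$. The limit is independent of time and $p$-harmonic, with $|Dv|\le1$ and $Dv(0)=0$. Hence $m^{(j)}\le\theta^{\alpha_1}/2+o(1)$ in $B_\theta\times(-\theta,0]$, which is a contradiction.
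\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-holder}]
\emph{Step 1: the normalized estimate.} We claim that, if $u\in\mathcal S$ and $|u_t|\le\tau$ in $Q_1$, then
\begin{equation}\label{osc-claim}
 \osc_{Q_r}u_t\le Cr^\beta\quad\text{for all }r\in(0,1].
\end{equation}
Let $\gamma=\alpha_1(p-1)-1>0$. Starting from $\omega_0=1$, we define recursively
\begin{equation*}
 r_j=\theta^j,\quad\rho_j=(r_j\omega_j)^{\frac1{p-1}},\quad\mathcal Q_j=Q_{r_j}^{\rho_j},\quad S_j=\sup_{\mathcal Q_j}|u_t|,\quad\omega_{j+1}=\max\Big\{\theta^\gamma\omega_j,\frac{S_j}\tau\Big\},
\end{equation*}
until the first index $J$ with $m(0,0)>\tau\rho_J$. We show by induction that
\begin{equation}\label{induction}
 m\le\rho_j\ \text{ in }\mathcal Q_j\quad\text{and}\quad S_j\le\tau\omega_j\qquad\text{for }0\le j\le J.
\end{equation}
This holds for $j=0$. If it holds for some $j<J$, then $\theta^\gamma\omega_j\le\omega_{j+1}\le\omega_j$, and so
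\begin{equation*}
 \theta^{\alpha_1}\rho_j\le\rho_{j+1}\le\theta^{\frac1{p-1}}\rho_j.
\end{equation*}
The ratio of the heights of $\mathcal Q_{j+1}$ and $\mathcal Q_j$ is thus at most $\theta^{2-\alpha_1(p-2)}\le\theta$. Rescale $\mathcal Q_j$ to $Q_1$ by \eqref{rescale}. Then $\mathcal Q_{j+1}$ is mapped into $B_\theta\times(-\theta,0]$, and Lemma \ref{lem-decay} gives $m\le\theta^{\alpha_1}\rho_j\le\rho_{j+1}$ in $\mathcal Q_{j+1}$. Also $S_{j+1}\le S_j\le\tau\omega_{j+1}$. This proves \eqref{induction}. The index $J$ is finite, because $\rho_j$ decreases geometrically and $m\ge\varepsilon$.

Let $O_j=\osc_{\mathcal Q_j}u_t$. Both $O_j$ and $\omega_j$ are nonincreasing, and $O_j\le2\omega_j$. Take $r_*$ and $\vartheta_*$ from Lemma \ref{lem-osc} with $\kappa=\tau\theta^\gamma$, and choose $N\geq1$ with $\theta^N\le r_*^2$. Suppose that $j+N\le J$. If $S_j\le\kappa\omega_j$, then $\omega_{j+1}=\theta^\gamma\omega_j$. Otherwise Lemma \ref{lem-osc} applies to the rescaled solution. Therefore
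\begin{equation*}
 \text{either}\quad\omega_{j+N}\le\theta^\gamma\omega_j\quad\text{or}\quad O_{j+N}\le(1-\vartheta_*)O_j.
\end{equation*}
One of these alternatives occurs for at least half of the consecutive blocks of length $N$. It follows that $O_j\le Cr_j^{\beta_1}$ for all $j\le J$ and some $\beta_1>0$. Since $\rho_j\le1$ and $p>2$, we have $Q_{r_j}\subset\mathcal Q_j$. This gives \eqref{osc-claim} for $r\ge r_J$.

After rescaling $\mathcal Q_J$ to $Q_1$, we have $m(0,0)>\tau$. Thus $\mathcal L$ is uniformly parabolic in a cylinder of fixed size, and the De Giorgi--Nash estimate gives
\begin{equation*}
 \osc_{Q_r}u_t\le\osc_{Q_r^{\rho_J}}u_t\le C\Big(\frac r{r_J}\Big)^{\beta_2}O_J\quad\text{for }r\le r_J
\end{equation*}
with some $\beta_2>0$. Hence \eqref{osc-claim} holds with $\beta=\min\{\beta_1,\beta_2\}$.

\medskip
\noindent\emph{Step 2: passage to the limit.} Let $u$ be as in the theorem, and let $u^\varepsilon$ be given by Theorem \ref{thm-ijs}(ii). By Theorem \ref{thm-ijs}(i), Theorem \ref{thm-main} and a covering argument, $Du^\varepsilon$ and $u^\varepsilon_t$ are bounded in $Q_{3/4}$ uniformly in $\varepsilon$. Choose $\rho\ge1$, independent of $\varepsilon$, such that $m\le\rho$ and $|u_t^\varepsilon|\le4\tau\rho^{p-1}$ there. For every $(x_0,t_0)\in Q_{1/2}$, we rescale $Q_{1/4}^\rho(x_0,t_0)\subset Q_{3/4}$ to $Q_1$ and apply \eqref{osc-claim}. This shows that the functions $u_t^\varepsilon$ are uniformly H\"older continuous in $Q_{1/2}$. The estimate for $u_t$ follows from the Arzel\`a--Ascoli theorem. Since $Du$ is also continuous, a covering argument shows that $u\in C^1(Q_1)$.
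\end{proof}

\section{Applications}\label{sec-app}
Let $u$ be a bounded weak solution to \eqref{eq-plaplace} in $Q_1$ with $1<p<2$. By Theorem \ref{thm-main}, Theorem \ref{thm-ijs}(i) and a covering argument, there is a constant $L\ge1$, depending only on $n$, $p$ and $\|u\|_{L^\infty(Q_1)}$, such that $|Du|+|u_t|\le L$ in $Q_{7/8}$. Since $Du$ is continuous,
\begin{equation}\label{slices}
 |\Delta_pu(\cdot,t)|\le L\quad\text{weakly in }B_{7/8}\text{ for every }t\in(-49/64,0].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-space}]
(i) By \eqref{slices}, scaling and covering, $u(\cdot,t)$ is bounded in $C^{1,\bar\alpha}(B_{1/2})$ uniformly for $t\in(-1/4,0]$. The difference $u(\cdot,t)-u(\cdot,s)$ is at most $L|t-s|$ in absolute value. As in \cite{LLYZ25}, interpolation between these two bounds shows that its gradient is at most $C|t-s|^{\bar\alpha/(1+\bar\alpha)}$. This proves \eqref{est-space}.

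\medskip
(ii) Let $n=2$. Suppose that $v$ is $p$-harmonic in $B_{3/4}$, with $|Dv|\le1$ and $Dv(0)=0$. The field $|Dv|^{p-2}Dv$ is divergence free, so its rotation by $\pi/2$ is the gradient of a function $v^*$. This function is $p'$-harmonic, and $|Dv^*|=|Dv|^{p-1}$. As $p'>2$, property \ref{H} holds for $p'$ in the plane, with some $\sigma\in(p-1,1)$. Hence $|Dv(x)|\le C|x|^{\sigma/(p-1)}$ in $B_{1/4}$. Fix $\alpha_2$ with
\begin{equation*}
 1<\alpha_2<\frac\sigma{p-1}<\frac1{p-1}.
\end{equation*}
We argue by compactness as in Lemma \ref{lem-decay}, now using the interior H\"older gradient estimate for the $p$-Poisson equation with bounded right-hand side \cite{DiB83,Tol84}. This gives $\theta,\tau\in(0,1/4)$ such that
\begin{equation}\label{elliptic-decay}
 |Dv|\le1\text{ and }|\Delta_pv|\le\tau\text{ in }B_1,\quad|Dv(0)|\le\tau\qquad\Longrightarrow\qquad|Dv|\le\theta^{\alpha_2}\text{ in }B_\theta.
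\end{equation}
Passing from $v$ to $\theta^{-1-\alpha_2}v(\theta\,\cdot)$ multiplies the right-hand side by $\theta^{1-\alpha_2(p-1)}\le1$. So \eqref{elliptic-decay} can be iterated as long as the rescaled gradient at the origin is at most $\tau$.

Fix $(x_0,t_0)\in Q_{1/2}$ and let $\rho=|Du(x_0,t_0)|$. In view of \eqref{slices}, this iteration applies to a small fixed multiple of $u(x_0+\cdot/4,t_0)$. It yields
\begin{equation}\label{growth}
 \sup_{B_r(x_0)}|Du(\cdot,t_0)|\le C(\rho+r^{\alpha_2})\quad\text{for }0<r\le1/4.
\end{equation}
If $\rho=0$, then $D^2u(x_0,t_0)$ exists and vanishes, because $\alpha_2>1$.

If $\rho>0$, let $r=c\rho^{1/\alpha_2}$, where $c=c(p,L)>0$ is so small that $r\le1/4$ and $Q_r^\rho(x_0,t_0)\subset Q_{3/4}$. The function
\begin{equation*}
 \tilde u(x,t)=\frac{u(x_0+rx,t_0+\rho^{2-p}r^2t)-u(x_0,t_0)}{r\rho}
\end{equation*}
solves \eqref{eq-plaplace} in $Q_1$, and $|D\tilde u(0,0)|=1$. By \eqref{growth}, we have $|D\tilde u(\cdot,0)|\le C$ in $B_1$. Moreover, $|\tilde u_t|\le Lr\rho^{1-p}\le C$, because $1/\alpha_2>p-1$. Thus $|\tilde u|\le C$ in $Q_1$. By Theorem \ref{thm-ijs}(i), $D\tilde u$ is H\"older continuous and $1/2\le|D\tilde u|\le2$ in a cylinder of fixed size. The equation is uniformly parabolic there, so the classical theory \cite{LSU68} shows that $\tilde u$ is smooth near the origin and that $|D^2\tilde u(0,0)|\le C$. Scaling back, we obtain
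\begin{equation*}
 |D^2u(x_0,t_0)|\le C\rho/r\le C|Du(x_0,t_0)|^{\nu},\qquad\nu=1-1/\alpha_2>0.
\end{equation*}

Hence $D^2u$ exists everywhere in $Q_{1/2}$ and satisfies the stated bound. It is continuous on $\{Du\ne0\}$ by smoothness, and on $\{Du=0\}$ by this bound. A covering argument gives its continuity in $Q_1$. Finally, the interpolation in (i) gives \eqref{est-space} with $\bar\alpha=1$.
\end{proof}

\end{document}
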